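\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\kappa}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[Theorem]{Example}

\title{Uniformizing Tropical Curves over the Rational Numbers: Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that a well spaced tropical curve of genus one lifts to an algebraic curve over an algebraically closed non-archimedean field. We show that the field can be taken far smaller, and that its size is governed by one integer: the index $\tau$ of the lattice spanned by the slopes of the legs in the lattice spanned by all slopes. A well spaced curve with integer lengths lifts over $\QQ((t))$. If $\tau\le 8$, it lifts over $\QQ$ itself, with the $p$-adic valuation, for a set of primes of density one, and for all large primes in the trivalent case. If $\tau=11$ or $\tau\ge13$, it lifts over $\QQ$ for no prime. In general, the degree of the number field needed is of order exactly $\tau^2$, whatever the dimension and the number of legs.
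\end{abstract}

\maketitle
\tableofcontents

A curve in a torus over a valued field determines a balanced piecewise linear graph in $\RR^n$, and the lifting problem asks which graphs arise. In genus one, Speyer \cite{Sp} found a condition on the edge lengths, that of being \textbf{well spaced}, which guarantees a lift. His lifts are defined over the algebraic closure of a complete field of residue characteristic zero. They are written as products of theta functions, and he points out that their equations usually have transcendental coefficients.

Here we keep his hypothesis, in a weaker form, and ask for much more in the conclusion. We want a curve over $\QQ$, with all its punctures rational, whose $p$-adic tropicalization is the given graph. This looks like a demand for elliptic curves of large rank, since there may be any number of punctures. It turns out that a torsion point and one further point are enough. The order $\tau$ of the torsion point can be read from the graph, and the torsion point cannot be avoided. Thus there is a new obstruction to lifting, of an arithmetic kind. Our main result is that there is no further obstruction when $\tau\le 8$. For every $\tau$, we determine the degree of the number field needed to within a factor of four.

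The answer over $\QQ$ is not quite complete. Mazur's theorem permits three more values, $\tau=9$, $10$ and $12$. For these we obtain lifts over fields of degree at most two, and we do not know whether $\QQ$ suffices. Also, when $\tau>1$ and the circuit has a vertex of valence greater than three, we must omit a very sparse set of primes which may be infinite.

The lifting problem in genus one has been studied intensively since \cite{Sp}. Necessary conditions were found by Katz \cite{Katz} and by Baker, Payne and Rabinoff \cite{BPR2}, and Nishinou \cite{Nis} treated vertices of higher valence by obstruction theory. The strongest result is due to Ranganathan, Santos-Parker and Wise \cite{RSW}. They show that, when there is a logarithmic map of the right combinatorial type, a weakened form of well-spacedness is necessary and sufficient for lifting over some valued extension of $\CC$. Cela and Koyama \cite{CK} build a correspondence theorem on this. In higher genus, Cheung, Fantini, Park and Ulirsch \cite{CFPU} lift a large class of non-superabundant curves over $\CC((t^{1/l}))$. None of these results controls a global field of definition. Modular curves enter tropical geometry for a different purpose in \cite{CHT}. Our local construction is a form of Speyer's method of rotating branches. For $\tau=7$ and $8$ we need $p$-adic density of rational points on part of a K3 surface. The idea of obtaining this from elliptic curves with additive reduction is due to Swinnerton-Dyer \cite{SD} and Pannekoek \cite{Pan}; see \cite{KNS} for recent work.

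\section{Tropical Curves and Their Lifts}\label{Background}

By a \textbf{valued field} we mean a field $K$ with a surjective valuation $v:K^*\to\ZZ$. We write $\kk$ for its residue field, $\Kh$ for its completion and $\KK$ for the completion of an algebraic closure of $\Kh$. If $z$ lies in a multiplicative group and $\sigma\in\ZZ^n$, then $z^\sigma$ is the $n$-tuple of powers of $z$ with exponents given by $\sigma$.

Throughout, $\Gamma$ is a connected metric graph with first Betti number one. It has finitely many vertices, each of valence at least three. Its bounded edges have positive integer lengths, and it has $N$ unbounded edges, called \textbf{legs}. It comes with a continuous map $\iota:\Gamma\to\RR^n$ which sends vertices to $\ZZ^n$ and is affine on each edge. The derivative of $\iota$ along an oriented edge is its \textbf{slope}. We require the slopes to lie in $\ZZ^n$, and the outgoing slopes at each vertex to sum to zero. Following \cite{Sp}, we call this a \textbf{zero tension curve} of genus one. Our metric is that of \cite[Section 6]{Sp}: length is lattice length divided by weight. Contracted edges are allowed. A curve with rational lengths and vertices takes this form after rescaling, which corresponds to a ramified extension of $K$. The outward slopes of the legs are denoted $\sigma_1,\dots,\sigma_N$.

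Let $X$ be a smooth, geometrically connected curve of genus one over $K$, with $N$ geometric punctures. The analytification of $X_\KK$ retracts onto its minimal skeleton, a metric graph with one leg for each puncture. We use the slope formula \cite[Theorem 5.15]{BPR1}: if $f$ is a unit on $X$, then $v\circ f$ factors through this retraction, is affine with integer slope on each edge, satisfies the zero tension condition, and has slope $\ord_x f$ on the leg leading to the puncture $x$.

A \textbf{lift of $\Gamma$ over $K$} is such a curve $X$ with a morphism $\phi:X\to\Gm^n$ over $K$, for which the minimal skeleton, together with $v\circ\phi$, is isomorphic to $(\Gamma,\iota)$. In particular $\Trop\phi(X)=\iota(\Gamma)$. The lift is \textbf{split} if the punctures are $K$-rational and the projective model of $X$ is a Tate curve over $\Kh$.

\section{Statement of Results}\label{Results}

The \textbf{depth} of a point of $\Gamma$ is its distance from the circuit. For an integer $r\ge0$, let $\Gamma_r$ be the set of points of depth at most $r$. A \textbf{branch of depth $r$} is a connected component $B$ of $\Gamma\setminus\Gamma_r$. It is attached to $\Gamma_r$ at one point, its \textbf{root}, and we write $\sigma(B)$ for the slope with which it leaves the root. By the zero tension condition, $\sigma(B)$ is the sum of the $\sigma_j$ over the legs ending in $B$. Distinct branches with the same root are \textbf{siblings}.

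We say that $\Gamma$ is \textbf{well spaced at depth $r$} if there is no rational affine hyperplane $H\supseteq\iota(\Gamma_r)$ such that exactly two branches of depth $r$ have slopes not parallel to $H$. We say that $\Gamma$ is \textbf{well spaced} if this holds for all $r\ge0$. The conditions for $r>0$ make up the well-spacedness of \cite{RSW}.

If such an $H$ exists, then the zero tension condition forces the two branches to be siblings. Their root is then the unique vertex of least depth at which $\Gamma$ leaves $H$, and this is what Speyer's condition forbids. So every curve which is well spaced in the sense of \cite{Sp} is well spaced in our sense. This includes the \textbf{ordinary} curves, whose circuit lies in no hyperplane. We also see that the condition at depth $0$ is automatic if the vertices on the circuit are trivalent.

Let $L\subseteq\ZZ^n$ be generated by the slopes of the legs, and let $L'$ be generated by the slopes of all edges. The \textbf{torsion order} of $\Gamma$ is
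$$\tau=[L':L].$$
It is finite by Lemma~\ref{Closing}. It equals $1$ whenever the $\sigma_j$ generate $\ZZ^n$, as they do for curves in $\PP^n$ transverse to the toric boundary.

\begin{Theorem}\label{OverQ}
Let $\Gamma$ be a well spaced zero tension curve of genus one.
\begin{enumerate}
\item If $\tau\le8$, then $\Gamma$ has a split lift over $(\QQ,v_p)$ for all primes $p$ outside a set of density zero. This set is finite if $\tau=1$, or if the vertices on the circuit are trivalent.
\item If $\tau=11$ or $\tau\ge13$, then there is no prime $p$ for which $\Gamma$ has a lift over $(\QQ,v_p)$.
\end{enumerate}
\end{Theorem}

\begin{cor}\label{Criterion}
Let $\Gamma$ be any zero tension curve of genus one whose circuit has trivalent vertices, with $\tau\notin\{9,10,12\}$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a lift over $(\QQ,v_p)$ for infinitely many $p$.
\item $\Gamma$ has a split lift over $(\QQ,v_p)$ for all but finitely many $p$.
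\item $\Gamma$ is well spaced and $\tau\le8$.
\end{enumerate}
\end{cor}

To treat all torsion orders, let $d(\Gamma)$ be the least $d$ such that, for infinitely many $p$, the curve $\Gamma$ has a lift over some number field of degree at most $d$ with a valuation above $p$. Let $\gamma_\tau$ be the gonality over $\QQ$ of the modular curve $X_1(\tau)$.

\begin{Theorem}\label{Degree}
Every well spaced zero tension curve of genus one satisfies
$$\gamma_\tau/2\le d(\Gamma)\le2\gamma_\tau\qquad\text{and}\qquad \tau^2/800\le d(\Gamma)\le\tau^2 .$$
The upper bounds are achieved by split lifts over subfields of $\QQ_p$, for all $p$ outside a set of density zero. This set is finite if the vertices on the circuit are trivalent.
\end{Theorem}

Over complete fields the torsion order plays no role, and we have an exact criterion. Fix an oriented edge of the circuit, and let $s$ be its slope.

\begin{Theorem}\label{Local}
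For each zero tension curve $\Gamma$ of genus one there is a number $p_0$ with the following property. Let $K$ be a complete valued field whose residue field is perfect, of characteristic zero or greater than $p_0$. Then $\Gamma$ has a split lift over $K$ if and only if
\begin{enumerate}
\item[(a)] $\Gamma$ is well spaced at every depth $r>0$, and
\item[(b)] there are $c\in\kk^*$ and elements $c_B\in\kk^*$, indexed by the branches of depth $0$ and distinct for siblings, such that $\prod_B c_B^{\sigma(B)}=c^{s}$.
\end{enumerate}
Both conditions hold if $\Gamma$ is well spaced.
\end{Theorem}

The last sentence contains Theorems 3.3 and 3.4 of \cite{Sp} in residue characteristic zero. If $\kk=\CC$ and extensions of $K$ are allowed, Theorem~\ref{Local} is essentially the theorem of \cite{RSW}, with (b) in place of the existence of a logarithmic map. The new point is that $K$ is not extended.

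Our last result holds at every prime, including those too small for Theorem~\ref{Local}.

\begin{Theorem}\label{Hasse}
Let $\Gamma$ be any zero tension curve of genus one for which $\ZZ^n/L$ is torsion free, and let $p$ be any prime. Then $\Gamma$ has a split lift over $(\QQ,v_p)$ if and only if it has a split lift over $\QQ_p$.
\end{Theorem}

For these curves and large $p$, conditions (a) and (b) with $\kk=\FF_p$ therefore decide exactly whether there is a split lift over $\QQ$.

\section{Two Combinatorial Lemmas}\label{Combinatorics}

Let $\ell$ be the length of the circuit. Identify the circuit with $\RR/\ell\ZZ$ so that the chosen edge, of slope $s$, leaves the vertex $0$ in the negative direction. The path from the circuit to the end of the $j$th leg starts at a point $a_j\in\{0,\dots,\ell-1\}$. If $i\ne j$ and $a_i=a_j$, let $d_{ij}$ be the length of the common part of the two paths. Whenever we write $d_{ij}$, it is understood that $i\neq j$ and $a_i=a_j$. The integers $\ell$, $a_j$ and $d_{ij}$ determine the metric graph $\Gamma$. Legs $i$ and $j$ end in the same branch of depth $r$ when $d_{ij}>r$, and in sibling branches of depth $r$ when $d_{ij}=r$.

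\begin{lemma}\label{Closing}
We have $\sum_j a_j\sigma_j=\ell s$. The group $L'/L$ is generated by $s$, and $\tau$ divides $\ell$.
\end{lemma}

\begin{proof}
For $k\in\ZZ/\ell\ZZ$, let $s_k$ be the slope on $[k,k+1]$. Then $s_{\ell-1}=-s$, and $\sum s_k=0$ because the circuit closes up. Zero tension gives $\sum_{a_j=k}\sigma_j=s_{k-1}-s_k$. Hence
$$\sum_j a_j\sigma_j=\sum_{k=0}^{\ell-1}k(s_{k-1}-s_k)=\sum_{k=0}^{\ell-1}s_k-\ell s_{\ell-1}=\ell s.$$
The slopes off the circuit lie in $L$, and every $s_k$ is congruent to $-s$ modulo $L$. So $L'=L+\ZZ s$, and we have just shown that $\ell s\in L$.
\end{proof}

Let $R=\{\rho\in\ZZ^N:\sum_j\rho_j\sigma_j=0\}$ be the lattice of relations among the legs. The next lemma is a variant of \cite[Lemma 8.3]{Sp}.

\begin{lemma}\label{Relations}
If $\Gamma$ is well spaced at depth $r$, there is a vector $\rho^r\in R$ such that $\rho^r_i=\rho^r_j$ when $d_{ij}>r$, and $\rho^r_i\ne\rho^r_j$ when $d_{ij}=r$.
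\end{lemma}

\begin{proof}
Let $V$ be the space of rational vectors $(\rho_B)$, indexed by the branches of depth $r$, with $\sum\rho_B\sigma(B)=0$. Suppose that $\rho_B-\rho_{B'}$ vanishes on $V$ for some siblings $B$ and $B'$. Then there is a linear form $\lambda$ on $\QQ^n$ which is $1$ on $\sigma(B)$, is $-1$ on $\sigma(B')$, and vanishes on the slopes of the other branches of depth $r$. The restriction of $\lambda\circ\iota$ to $\Gamma_r$ then has outgoing slopes summing to zero at every point. Since $\Gamma_r$ is compact and connected, the maximum principle shows that this restriction is constant. This contradicts well-spacedness at depth $r$.

A rational vector space is not a finite union of proper subspaces. So $V$ contains an integer vector which separates every pair of siblings. Set $\rho^r_j=\rho_B$ when leg $j$ ends in $B$.
\end{proof}

Fix such a vector for each depth at which $\Gamma$ is well spaced, taking $\rho^r=0$ when there are no siblings of depth $r$. Only finitely many $\rho^r$ are nonzero. Let $h\ge1$ be an upper bound for all the numbers $|\rho^r_i-\rho^r_j|$.

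\section{The Tate Curve}\label{Tate}

Our reference for Tate's uniformization is \cite[Chapter V]{Sil}. For $q\in\Kh^*$ with $v(q)>0$, the Tate curve $E_q$ has a Weierstrass equation with coefficients in $\ZZ[[q]]$, and $E_q(\Kh)=\Kh^*/q^\ZZ$. The same holds over $\KK$. We write $[z]$ for the point given by $z$.

The skeleton of $E_q$ is the circle $\RR/v(q)\ZZ$, and $[z]$ retracts to $v(z)$. If $v(z)=v(z')$, the paths from the circle to $[z]$ and $[z']$ agree for a length $v(z/z'-1)$; see \cite[Sections 4 and 7]{Sp} or \cite[Section 6]{BPR2}. Accordingly, we say that $(z_1,\dots,z_N)$ \textbf{has shape $\Gamma$} if
$$v(z_j)=a_j\quad\text{for all }j,\qquad v(z_i/z_j-1)=d_{ij}\quad\text{whenever } i\neq j \text{ and } a_i=a_j .$$
This is an open condition.

\begin{prop}\label{Abel}
\begin{enumerate}
\item Let $E$ be an elliptic curve over $K$, identified over $\Kh$ with $E_q$, where $v(q)=\ell$. Suppose that $(z_j)$ has shape $\Gamma$, that each $[z_j]$ lies in $E(K)$, and that $\sum_j\sigma_j\otimes[z_j]=0$ in $\ZZ^n\otimes E(K)$. Then $\Gamma$ has a split lift over $K$ with domain $E\setminus\{[z_1],\dots,[z_N]\}$.
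\item Conversely, the domain of any lift is isomorphic over $\KK$ to $E_q\setminus\{[z_1],\dots,[z_N]\}$, where $v(q)=\ell$, the tuple $(z_j)$ has shape $\Gamma$, the orders of $\phi$ at $[z_j]$ are given by $\sigma_j$, and
\begin{equation}\label{Product}
\prod_j z_j^{\sigma_j}=q^{s}.
\end{equation}
If the lift is split, we can take $q$ and the $z_j$ in $\Kh$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The skeleton of the punctured curve is $\Gamma$. Since $\sum\sigma_j=0$, Abel's theorem gives functions $\phi_1,\dots,\phi_n$ over $K$ whose divisors are the coordinates of $\sum\sigma_j\cdot([z_j])$. By the slope formula, $v\circ\phi-\iota$ satisfies the zero tension condition and is constant on the legs. By the maximum principle, it is constant. To see that the constant is integral, let $\pi$ be a uniformizer. For a large integer $r$, the $\Kh$-point $[z_1(1+\pi^r)]$ retracts to the point of depth $r$ on the first leg. There both $v\circ\phi$ and $\iota$ take values in $\ZZ^n$. So we can remove the constant by multiplying the $\phi_k$ by elements of $K^*$.

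(2) The skeleton has a circuit of length $\ell$, so the projective model is $E_q$ with $v(q)=\ell$. Translate so that a puncture with $a_j=0$ is the origin, and apply $z\mapsto z^{-1}$ if necessary. The two identifications of the circuit with $\RR/\ell\ZZ$ then agree, and the punctures have representatives of shape $\Gamma$. The slope formula gives the orders of $\phi$. By Abel's theorem, $\prod z_j^{\sigma_j}=q^{s'}$ for some $s'\in\ZZ^n$. Taking valuations and using Lemma~\ref{Closing} gives $s'=s$. For a split lift, all of this takes place over $\Kh$.
\end{proof}

\begin{lemma}\label{Shape}
Suppose that $\Gamma$ is well spaced at every positive depth, and that $\kk$ has characteristic zero or greater than $h$. Let $\pi$ be a uniformizer of $\Kh$. For $r\ge1$, let $u_r$ satisfy $v(u_r-1)=r$. Let $\epsilon_1,\dots,\epsilon_N$ be units such that $v(\epsilon_i/\epsilon_j-1)$ is zero when $d_{ij}=0$, and exceeds $d_{ij}$ when $d_{ij}>0$. Then the elements
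\begin{equation}\label{Formula}
z_j=\pi^{a_j}\,\epsilon_j\prod_{r\ge1}u_r^{\rho^r_j}
\end{equation}
have shape $\Gamma$, and $\prod_j z_j^{\sigma_j}=\pi^{\ell s}\prod_j\epsilon_j^{\sigma_j}$.
\end{lemma}

\begin{proof}
Clearly $v(z_j)=a_j$. If $d_{ij}=0$, then $z_i/z_j$ has the same residue as $\epsilon_i/\epsilon_j$, which is not $1$. If $d=d_{ij}>0$, the factors with $r<d$ cancel in $z_i/z_j$, and
$$z_i/z_j\equiv1+(\rho^d_i-\rho^d_j)(u_d-1)\pmod{\pi^{d+1}}.$$
The integer $\rho^d_i-\rho^d_j$ is nonzero in $\kk$, so $v(z_i/z_j-1)=d$. The product formula follows from Lemma~\ref{Closing} and from $\rho^r\in R$.
\end{proof}

We also need to know that uniformization is continuous. A \textbf{marked curve} over $\QQ_p$ is a nonsingular Weierstrass equation together with a finite list of $\QQ_p$-points on it. A sequence of marked curves converges if the coefficients converge and the points converge in $\PP^2(\QQ_p)$.

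\begin{lemma}\label{Continuity}
Suppose that a sequence of marked curves converges to $(E_q;[z_1],\dots,[z_k])$. Then, for large $\nu$, its $\nu$th term is isomorphic over $\QQ_p$ to $(E_{q_\nu};[z_{1,\nu}],\dots,[z_{k,\nu}])$, where $q_\nu\to q$ and $z_{i,\nu}\to z_i$.
\end{lemma}

\begin{proof}
The Tate parameter is a power series in $1/j$ with integer coefficients. So, for large $\nu$, the $\nu$th curve has the same $j$-invariant as some $E_{q_\nu}$, and $q_\nu\to q$. Complete the square and the cube in both equations, a substitution which is continuous in the coefficients. We obtain $y^2=x^3+A_\nu x+B_\nu$ and $y^2=x^3+A'_\nu x+B'_\nu$, with a common limit. The limiting coefficients are nonzero, because $j(E_q)\ne0,1728$. Put $\lambda_\nu=A_\nu B'_\nu/(A'_\nu B_\nu)$. Then $A'_\nu=\lambda_\nu^2A_\nu$, $B'_\nu=\lambda_\nu^3B_\nu$ and $\lambda_\nu\to1$. So $\lambda_\nu$ eventually has a square root in $\QQ_p$ tending to $1$, and the two curves are isomorphic by substitutions tending to the identity.

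We may therefore assume that the $\nu$th curve is $E_{q_\nu}$, with $v(q_\nu)=v(q)$. Represent its $i$th point by $z_{i,\nu}$ with $v(z_i)\le v(z_{i,\nu})<v(z_i)+v(q)$. These elements lie in a compact set. Tate's series define a map to $\PP^2(\QQ_p)$ which is continuous in $(q,z)$ jointly. So every limit point of the $z_{i,\nu}$ represents $[z_i]$, and hence equals $z_i$.
\end{proof}

\section{Lifting over Complete Fields}\label{LocalSection}

In this section we prove the existence statements of Theorem~\ref{Local}. We take $p_0\ge h+1$.

Assume (a) and (b). Since $K$ is complete and $\kk$ is perfect, reduction of units has a multiplicative section $c\mapsto\tilde c$. Let $\pi$ be a uniformizer. Put $q=\pi^\ell\tilde c$ and $u_r=1+\pi^r$, and put $\epsilon_j=\tilde c_B$ when leg $j$ ends in the branch $B$ of depth $0$. By Lemma~\ref{Shape}, the elements \eqref{Formula} have shape $\Gamma$, and
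$$\prod_j z_j^{\sigma_j}=\pi^{\ell s}\prod_B\tilde c_B^{\,\sigma(B)}=q^s.$$
Proposition~\ref{Abel}(1), with $E=E_q$, gives a split lift.

If $\Gamma$ is well spaced, then (a) holds by definition. For (b), choose $g\in\kk^*$ of order greater than $h$. We can take $g=2$ in characteristic zero, and a primitive root of the prime field otherwise. Put $c=1$ and $c_B=g^{\rho^0_j}$, where leg $j$ ends in $B$. Lemma~\ref{Relations} shows that these satisfy (b).

\section{Rational Points Near a Tate Curve}\label{Approx}

We now construct the elliptic curves over number fields which will carry our lifts.

\begin{prop}\label{Dense}
Let $\tau\ge1$, and let $w,z\in\QQ_p^*$ with $v(w)>0$. Then $(E_{w^\tau};[w],[z])$ is a limit of marked curves $(E;T,P)$, with $T$ of order $\tau$, each isomorphic over $\QQ_p$ to a marked curve defined over a number field $F\subset\QQ_p$. We can arrange that
\begin{enumerate}
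\item $F=\QQ$, if $\tau\le6$;
\item $F=\QQ$, if $\tau\in\{7,8\}$ and $p$ exceeds an absolute constant $p_1$;
\item $[F:\QQ]\le2\gamma_\tau$, in all cases.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (1)]
Over a field of characteristic zero, an elliptic curve with a point $T$ of order $\tau$ can be put in the following form, with $T=(0,0)$ if $\tau>1$. Conversely, this point has order $\tau$ on every nonsingular curve of this form \cite[Table 3]{Kub}.
$$\begin{array}{ll}
\tau=1:& y^2=x^3+\alpha x+\beta\\
\tau=2:& y^2=x^3+\alpha x^2+\beta x\\
\tau=3:& y^2+\alpha xy+\beta y=x^3\\
\tau=4:& y^2+xy-\beta y=x^3-\beta x^2\\
\tau=5:& y^2+(1-\beta)xy-\beta y=x^3-\beta x^2\\
\tau=6:& y^2+(1-\beta)xy-(\beta+\beta^2)y=x^3-(\beta+\beta^2)x^2
\end{array}$$
In the last case $\beta\ne0$, and replacing $(x,y)$ by $(\beta x,\beta^2y)$ turns the equation into
$$\beta\,(y^2-xy-y+x^2)=x^3-x^2-xy+y.$$
So each equation reads $\beta f_1(x,y)=f_2(\alpha,x,y)$, where $f_1$ is a nonzero polynomial of degree at most two. Such a polynomial has finitely many zeros on the cubic. After moving $P=[z]$ slightly, we may assume that $P$ is an affine point with $f_1(P)\ne0$. Now approximate $\alpha$ and the coordinates of $P$ by rational numbers, and put $\beta=f_2/f_1$.
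\end{proof}

For the next part we use the following fact, due to Swinnerton-Dyer \cite[Lemma 1]{SD}; see also \cite[Corollary 2]{KP}. Let $p>7$, and consider a nonsingular Weierstrass equation whose coefficients all lie in $p\ZZ_p$. Then the $\QQ_p$-points with nonsingular reduction form a topological group isomorphic to $\ZZ_p$.

\begin{proof}[Proof of (2)]
Let $S\to X_1(\tau)\cong\PP^1_\QQ$ be the minimal regular model of the universal elliptic curve with a point $T$ of order $\tau$. Its singular fibers are $3I_7+3I_1$ for $\tau=7$, and $2I_8+I_4+I_2+2I_1$ for $\tau=8$. In both cases the Euler number is $24$, so $S$ is a K3 surface \cite{Shi}.

With $w$ regarded as a variable, the pair $(E_{w^\tau},[w])$ defines a morphism from $\Spec\ZZ[1/\tau][[w]]$ to the standard model of $X_1(\tau)$, which sends $w=0$ to a rational cusp $\xi$ \cite[Chapter VII]{DR}. The fiber of $S$ over $\xi$ is a cycle of $\tau$ smooth rational curves $\Theta_i$, for $i\in\ZZ/\tau\ZZ$, each defined over $\QQ$. They are numbered in cyclic order, and the section $T_i=iT$ meets $\Theta_i$. The sections $T_i$ are pairwise disjoint. All these curves have self-intersection $-2$.

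\emph{A second fibration.} The divisor
$$D=\Theta_0+T_1+2\Theta_1+2\Theta_2+T_2+\Theta_3$$
is a configuration of type $I_1^*$. It has intersection number zero with each of its components, so it is nef and $D^2=0$. Each of the curves $T_0$ and $\Theta_{-1}$ meets $\Theta_0$ once and meets no other component of $D$. For $\Theta_{-1}$ this uses $\tau\ge6$. Hence
$$D\cdot T_0=D\cdot\Theta_{-1}=1.$$
On a K3 surface, a nonzero nef divisor of square zero is linearly equivalent to a multiple of the fiber of a genus one fibration \cite[Chapter 2, Proposition 3.10]{Huy}. Here the multiple is one, since $D\cdot T_0=1$. So $|D|$ defines an elliptic fibration $t:S\to\PP^1$ over $\QQ$, with $D=t^{-1}(0)$. The curves $T_0$ and $\Theta_{-1}$ are disjoint sections of it.

Take $T_0$ as the zero section, and write $Q$ for the section $\Theta_{-1}$. Contracting the fiber components which miss $T_0$ gives a Weierstrass model
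$$W_t:\quad y^2=x^3+A(t)x+B(t),\qquad A,B\in\QQ[t].$$
We have $A(0)=B(0)=0$, because $D$ is an additive fiber. The contraction is an isomorphism near $\Theta_0\setminus\Theta_1$, and identifies this curve with the smooth locus of $y^2=x^3$. That locus is the additive group. The point $Q(0)$ is a nonzero rational element of it, because $Q$ meets $\Theta_0\setminus\Theta_1$ and is disjoint from $T_0$.

\emph{Density.} Choose $p_1>7$ so that, for $p>p_1$, the following all extend over $\ZZ_p$ with the properties just described: the projective surface $S$, its two fibrations, the curves above, the contraction, and translation by $T$. Require also that $Q(0)$ remain nonzero modulo $p$. Let $\Omega_i\subset S(\QQ_p)$ be the open set of points which reduce into $\Theta_i\setminus\Theta_{i+1}$. Then $\Omega_0$ is the union, over $t\in p\ZZ_p$, of the groups $G_t$ of points of $W_t(\QQ_p)$ with nonsingular reduction.

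Let $t\in p\ZZ$, with $W_t$ nonsingular. By the fact quoted above, $G_t\cong\ZZ_p$. Reduction is a homomorphism from $G_t$ to the additive group $\FF_p$, and it does not kill $Q(t)$. So $Q(t)\notin pG_t$, and the multiples of the rational point $Q(t)$ are dense in $G_t$. These values of $t$ are dense in $p\ZZ_p$. The map $t$ is smooth at the points of $\Omega_0$, hence open there. It follows that rational points are dense in $\Omega_0$.

Translation by $T$ in the first fibration is an automorphism of $S$ over $\QQ$ which carries $\Omega_i$ to $\Omega_{i+1}$. So rational points are dense in $\bigcup_i\Omega_i$. This union is the set of all points which reduce into the fiber over $\xi$, and it contains the point $(E_{w^\tau};[w],[z])$. Away from the cusps, $S$ is a family of Weierstrass cubics, so convergence in $S(\QQ_p)$ gives convergence of marked curves.
\end{proof}

\begin{proof}[Proof of (3)]
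By (1), we may assume that $\tau\ge7$, so that $Y_1(\tau)$ carries a universal Weierstrass equation. Let $f:X_1(\tau)\to\PP^1$ have degree $\gamma_\tau$ over $\QQ$. Outside a finite set, $f$ is a local homeomorphism on $\QQ_p$-points. Hence the points $\eta\in Y_1(\tau)(\QQ_p)$ with $f(\eta)\in\QQ$ are dense. Each is defined over a subfield of $\QQ_p$ of degree at most $\gamma_\tau$. Choose such an $\eta$ near $(E_{w^\tau},[w])$. After moving $[z]$ off the $2$-torsion, approximate its $x$-coordinate by a rational number. By the implicit function theorem, the curve over $\eta$ has a $\QQ_p$-point near $[z]$ with this $x$-coordinate. Its $y$-coordinate generates a further extension of degree at most two.
\end{proof}

\section{Lifting over Number Fields}\label{Global}

We prove Theorem~\ref{OverQ}(1), the upper bounds of Theorem~\ref{Degree}, and Theorem~\ref{Hasse}. Suppose first that $\Gamma$ is well spaced.

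Put $m=\ell/\tau$, which is an integer by Lemma~\ref{Closing}. For a prime $p$, let $k$ be the largest divisor of $p-1$ which is prime to $m$. Call $p$ \textbf{good} if $p>\max(h,\ell,p_1)$ and either $k>h$ or the vertices on the circuit are trivalent. In the trivalent case, all large primes are good. In general, if a large prime $p$ is not good, then $p-1$ is an integer at most $h$ times a product of primes dividing $m$. The number of such $p$ up to $x$ is bounded by a power of $\log x$, so they have density zero.

Fix a good prime $p$. Let $U=\mu_k\times(1+p\ZZ_p)\subseteq\ZZ_p^*$, which is a procyclic group.

\begin{lemma}\label{OneCurve}
There are a number field $F\subset\QQ_p$, an elliptic curve $E$ over $F$, a uniformizer $\pi$ of $\QQ_p$, and an isomorphism $E\cong E_{\pi^\ell}$ over $\QQ_p$, such that the group
$$M=\{z\in\QQ_p^*:[z]\in E(F)\}$$
contains $\pi^m$, and its closure contains $\pi$ and $U$. We have $[F:\QQ]\le2\gamma_\tau$, and $F=\QQ$ if $\tau\le8$.
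\end{lemma}

\begin{proof}
Let $g$ be a topological generator of $U$. Apply Proposition~\ref{Dense} to $(E_{p^\ell};[p^m],[pg])$, and then Lemma~\ref{Continuity}. We obtain $E$ over $F$, isomorphic over $\QQ_p$ to $E_q$ with $v(q)=\ell$, and elements
$$w\in p^m(1+p^2\ZZ_p),\qquad z\in pg(1+p^2\ZZ_p)$$
of $M$, with $[w]$ of order $\tau$. Then $w^\tau$ is a power of $q$ with valuation $\ell$, so $w^\tau=q$. Since $p\nmid m$, we can write $w=\pi^m$ with $\pi\in p(1+p^2\ZZ_p)$. Thus $q=\pi^\ell$.

The unit $z/\pi$ is congruent to $g$ modulo $p^2$, so it generates $U$ topologically. So does its $m$th power, because $m$ is prime to $kp$. This power is $z^m/w$, which lies in $M$. Hence the closure of $M$ contains $U$, and therefore also $\pi=z\cdot(z/\pi)^{-1}$.
\end{proof}

We now place the punctures. The relation \eqref{Product} has to hold exactly, while $\pi$ is only a limit of elements of $M$. The torsion order is what reconciles these two facts. Since $\tau s\in L$, there is a vector $e\in\ZZ^N$ with $\sum e_j\sigma_j=\tau s$. By Lemma~\ref{Closing}, the integers $b_j=a_j-me_j$ satisfy $\sum b_j\sigma_j=0$.

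By Lemma~\ref{OneCurve}, we can choose the following elements of $M$:
\begin{itemize}
\item an element $\pi'$ for which $v(\pi'/\pi-1)$ is positive and exceeds every $d_{ij}$;
\item a unit $u_0$ whose residue has order $k$;
\item for each $r\ge1$, a unit $u_r$ with $v(u_r-1)=r$.
\end{itemize}
Define
$$z_j=(\pi^m)^{e_j}\,(\pi')^{b_j}\prod_{r\ge0}u_r^{\rho^r_j}.$$
Every factor lies in $M$, so $[z_j]\in E(F)$. These elements are of the form \eqref{Formula}, with
$$\epsilon_j=(\pi'/\pi)^{b_j}u_0^{\rho^0_j}.$$
If $d_{ij}>0$, then $\epsilon_i/\epsilon_j$ is a power of $\pi'/\pi$, so $v(\epsilon_i/\epsilon_j-1)>d_{ij}$. If $d_{ij}=0$, then the circuit has a vertex of valence at least four. In that case $0<|\rho^0_i-\rho^0_j|\le h<k$, so $\epsilon_i$ and $\epsilon_j$ have distinct residues. Finally $\prod\epsilon_j^{\sigma_j}=1$, because $b$ and $\rho^0$ lie in $R$.

By Lemma~\ref{Shape}, the tuple $(z_j)$ has shape $\Gamma$ and $\prod z_j^{\sigma_j}=\pi^{\ell s}=q^s$. Proposition~\ref{Abel}(1) gives a split lift over $F$. This proves the bound $d(\Gamma)\le2\gamma_\tau$ for the stated sets of primes. It also proves Theorem~\ref{OverQ}(1), except for the finiteness claim when $\tau=1$. For $\tau\ge3$, the $j$-map of $X_1(\tau)$ has degree
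\begin{equation}\label{Index}
\frac{\tau^2}{2}\prod_{l\mid\tau}(1-l^{-2}),
\end{equation}
where $l$ runs over primes, so $2\gamma_\tau\le\tau^2$. For $\tau\le2$ we have $F=\QQ$. Hence $d(\Gamma)\le\tau^2$ in all cases.

Note that $E$ depends only on $p$, $\ell$ and $\tau$. One elliptic curve carries lifts of all the well spaced curves with these invariants for which $p$ is good, in every dimension.

\begin{proof}[Proof of Theorem~\ref{Hasse}]
A split lift over $\QQ$ gives one over $\QQ_p$. Conversely, suppose that there is a split lift over $\QQ_p$, and let $x=([z_j])\in E_q(\QQ_p)^N$ be as in Proposition~\ref{Abel}(2). The sequence $0\to R\to\ZZ^N\to L\to0$ splits, and $L$ is a direct summand of $\ZZ^n$. So the relation $\sum\sigma_j\otimes x_j=0$ says that $x\in R\otimes E_q(\QQ_p)$.

The group $\QQ_p^*$ has a dense subgroup generated by three elements. Let $P_1,P_2,P_3$ be their images in $E_q(\QQ_p)$. Having shape $\Gamma$ is an open condition. So, after moving $x$ within $R\otimes E_q(\QQ_p)$, we may assume that
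$$x=\theta^1\otimes P_1+\theta^2\otimes P_2+\theta^3\otimes P_3,\qquad\theta^i\in R.$$
Write the curve as $y^2=f(u)$ with $f$ a monic cubic. Keeping the $\theta^i$ fixed, move the $P_i$ slightly so that they are affine points with distinct $u$-coordinates. The three lower coefficients of $f$ are then determined by the coordinates of the $P_i$, through a Vandermonde system. Approximate those six coordinates by rational numbers. This gives marked curves $(E;P'_1,P'_2,P'_3)$ over $\QQ$ converging to the given one.

The tuple $x'=\sum\theta^i\otimes P'_i$ lies in $E(\QQ)^N$, and $\sum\sigma_j\otimes x'_j=0$. By Lemma~\ref{Continuity}, for a close enough approximation, $E$ is a Tate curve over $\QQ_p$ with parameter of valuation $\ell$, and $x'$ has representatives of shape $\Gamma$. Now apply Proposition~\ref{Abel}(1).
\end{proof}

We can now finish Theorem~\ref{OverQ}(1). Let $\Gamma$ be well spaced with $\tau=1$. After an integer translation, its vertices map into $L=L'$, so it is a well spaced curve with respect to the lattice $L$. Section~\ref{LocalSection} and Theorem~\ref{Hasse} give split lifts over $(\QQ,v_p)$, mapping to the torus $L\otimes\Gm$, for all large $p$. Compose with the homomorphism $L\otimes\Gm\to\Gm^n$, and undo the translation by multiplying by powers of $p$.

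\begin{ex}
Let $n=1$. Join a contracted circuit of length $\ell$, by a contracted edge of length $r$, to a vertex with three legs of slopes $1$, $1$ and $-2$. This curve is well spaced in our sense, but not in that of \cite{Sp}. We have $\tau=1$, and we can take $\rho^r=(1,-1,0)$. Let $p$ be odd, and let $E/\QQ$ be a Tate curve over $\QQ_p$ with $v(q)=\ell$. Suppose that $P=[u]$ is a rational point with $v(u-1)=1$. Then $v(u^{p^{r-1}}-1)=r$, and a constant multiple of $x-x(p^{r-1}P)$ is a lift. A single rational point thus produces every depth.
\end{ex}

\section{The Necessity of Well-Spacedness and of Torsion}\label{Necessity}

The first proposition is known in residue characteristic zero \cite{Sp,BPR2,RSW}. We give the argument in order to keep track of the characteristic.

\begin{prop}\label{NeedSpaced}
If $\Gamma$ is not well spaced at some depth $r>0$, then there is an integer $k\ne0$ such that $\Gamma$ has no lift over any valued field in whose residue field $k$ is nonzero.
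\end{prop}

\begin{proof}
Let $H$ be a hyperplane violating the condition, and let $\lambda$ be a nonzero integral linear form which is constant on $H$. Then $\lambda(s)=0$. Among the branches of depth $r$, there are two siblings $B$ and $B'$ on whose slopes $\lambda$ takes nonzero values $k$ and $-k$, and $\lambda$ vanishes on the slopes of the rest.

Given a lift, \eqref{Product} yields $\prod z_j^{\lambda(\sigma_j)}=1$. Modulo the group $\{u:v(u-1)>r\}$, the element $z_j$ depends only on the branch of depth $r$ in which leg $j$ ends. Choose legs $i$ and $j$ ending in $B$ and $B'$. We find that $v((z_i/z_j)^k-1)>r$. But $v(z_i/z_j-1)=r>0$, so $k$ vanishes in the residue field.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Local}]
If (a) fails, enlarge $p_0$ so that it is at least $|k|$, with $k$ as in Proposition~\ref{NeedSpaced}. Then there is no lift. Next, given a split lift, take $q,z_j\in K$ as in Proposition~\ref{Abel}(2), and let $\pi$ be a uniformizer. Let $c$ be the residue of $q/\pi^\ell$. Let $c_B$ be the residue of $z_j/\pi^{a_j}$ for any leg $j$ ending in $B$. Since $(z_j)$ has shape $\Gamma$, the $c_B$ are well defined and are distinct for siblings. Dividing \eqref{Product} by $\pi^{\ell s}$ and reducing gives (b).
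\end{proof}

\begin{prop}\label{NeedTorsion}
If $\Gamma$ has a lift $(X,\phi)$ over a valued field $K$ of characteristic zero, then the Jacobian of the projective model of $X$ has a $K$-rational point of order $\tau$.
\end{prop}

\begin{proof}
By Lemma~\ref{Closing}, there is a character $L'/L\to\QQ/\ZZ$ sending $s$ to $1/\tau$. Since $L'$ is free, this character is induced by a linear form $\mu:\QQ^n\to\QQ$. Thus $\mu(L)\subseteq\ZZ$ and $\mu(s)\equiv1/\tau\pmod\ZZ$. Consider the divisor $Z=\sum\mu(\sigma_j)\,x_j$ of degree zero, where the $x_j$ are the punctures. It is defined over $K$, because $\phi$ has the same orders at conjugate punctures. Some positive multiple of $\mu$ is integral on $\ZZ^n$, and the same multiple of $Z$ is the divisor of a monomial in the coordinates of $\phi$. So the class of $Z$ is a $K$-rational torsion point.

In the notation of Proposition~\ref{Abel}(2), this class is represented by $\prod z_j^{\mu(\sigma_j)}$. By Lemma~\ref{Closing}, this product has valuation $\ell\mu(s)$, which has order $\tau$ in $\RR/\ell\ZZ$. So the order of the class is divisible by $\tau$, and a multiple of it has order $\tau$.
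\end{proof}

By Mazur's theorem \cite{Maz}, a torsion point of an elliptic curve over $\QQ$ has order at most $10$ or equal to $12$. This proves Theorem~\ref{OverQ}(2). In Corollary~\ref{Criterion}, (3) implies (2) by Theorem~\ref{OverQ}(1), and (2) implies (1) trivially. That (1) implies (3) follows from Theorem~\ref{OverQ}(2) and Proposition~\ref{NeedSpaced}, since the condition at depth $0$ is automatic.

\begin{proof}[End of the proof of Theorem~\ref{Degree}]
Let $d=d(\Gamma)$. For infinitely many $p$, Proposition~\ref{NeedTorsion} gives a point of degree at most $d$ on $Y_1(\tau)$ whose $j$-invariant is not integral at some place above $p$. An algebraic number is integral at all but finitely many places. So $X_1(\tau)$ has infinitely many points of degree at most $d$. Frey \cite{Frey} deduced from Faltings' theorem that a curve over $\QQ$ with a rational point and with infinitely many points of degree at most $d$ has gonality at most $2d$ over $\QQ$. As $X_1(\tau)$ has a rational cusp, we get $\gamma_\tau\le2d$.

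Abramovich \cite{Ab} proved that the gonality of the modular curve of a congruence subgroup is at least $7/800$ times the degree of its $j$-map. For $\tau\ge3$, that degree is \eqref{Index}, which exceeds $\tau^2/(2\zeta(2))>3\tau^2/10$. Hence $d\ge21\tau^2/16000>\tau^2/800$. For $\tau\le2$ the bound is trivial.
\end{proof}

\begin{ex}
For $\tau\ge3$, consider the triangle in $\RR^2$ whose edges have slopes $(1,0)$, $(0,1)$ and $(-1,2-\tau)$, and lengths $1$, $\tau-2$ and $1$. Balance it with legs of slopes $(1,-1)$, $(1,\tau-1)$ and $(-2,2-\tau)$. These span a lattice of index $\tau$ in $L'=\ZZ^2$. So every such torsion order occurs for an ordinary trivalent plane curve. For $\tau=11$, this curve lifts over $\QQ((t))$ and over $\QQ_p$ for all large $p$, but it does not lift over $\QQ$ at any prime. In particular, the hypothesis on $L$ in Theorem~\ref{Hasse} cannot be dropped.
\end{ex}

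\section{The Remaining Cases}

For $\tau\in\{9,10,12\}$, the curve $X_1(\tau)$ is rational, so Theorem~\ref{Degree} gives $d(\Gamma)\le2$. To obtain $d(\Gamma)=1$, it would suffice to prove Proposition~\ref{Dense}(2) for these three values. The surface $S$ then has Kodaira dimension one. It has no second elliptic fibration, so our argument does not apply.

Two other extensions of Theorem~\ref{OverQ} meet well-known problems. In an ordinary curve, we may fork a leg at any large integer depth into two legs whose slopes have the right sum. The result is ordinary, and its torsion order divides the previous one. Repeating this gives curves with $\tau=1$, with pairwise distinct leg slopes, and with arbitrarily many distinct positive values of $d_{ij}$. In characteristic zero, distinct slopes force the punctures of any lift to be rational.

First, suppose that such a curve lifts over $\CC(t)$ with the $t$-adic valuation. In residue characteristic zero, $v(u^k-1)=v(u-1)$ whenever $v(u-1)>0$ and $k\ne0$. So points $[z_i/z_j]$ with distinct positive values of $d_{ij}$ are linearly independent. The analogue of Theorem~\ref{OverQ}(1) for $\CC(t)$ would therefore produce non-isotrivial elliptic curves of unbounded rank over $\CC(t)$, whose existence is an open question.

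Second, legs can be forked in the same way in any fixed genus $g\ge2$. Lifts over $\QQ$ would then be curves of genus $g$ with arbitrarily many rational points. By \cite{CHM}, this would contradict Lang's conjecture on varieties of general type. So genus one should be the last genus in which a theorem of this kind holds.

\end{document}
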